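\documentclass[10pt,journal,letterpaper,twocolumn]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb}

\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Fou}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\qq}{\mathfrak{q}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\re}{Re}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{defn}{Definition}

\title{Discrete Sampling Beyond Prime Powers:\\
Universal Sampling Sets for Signals of Composite Length}
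\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An index set $\II\subseteq\Z_N$ is a universal sampling set if, for every choice of $|\II|$ frequencies, a signal with those frequencies is determined by its values on $\II$. For a prime power $N$ these are known to be the sets that are spread evenly over the congruence classes modulo each divisor of $N$. We extend this characterization to lengths with any number of prime factors. It holds for all sets of size $d$ if no prime factor of $N$ is less than $d$ and at most one lies in a finite set depending only on $d$. For any $d$, it holds for almost all sets once the prime factors of $N$, with one exception, have a small sum of reciprocals. It holds for all sets of all sizes exactly when $N$ is a prime power or $6$. For prime powers we also determine, for every index set, the least rank of its sampling matrices and the least number of frequencies of a nonzero signal that vanishes on it.
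\end{abstract}

\section{Introduction}\label{sec:intro}

\IEEEPARstart{T}{his} paper is about recovering a signal $f\colon\Z_N\to\C$ from $d$ of its values, when its Fourier transform $\Fou f$ is supported on a known set $\JJ$ of $d$ frequencies. Such signals form the bandlimited space $\BB^\JJ$. We would like to fix the places where $f$ is sampled before $\JJ$ is known, and the problem is to say which choices always work. There are two conditions to compare.

\begin{defn}\label{def:main}
An index set $\II\subseteq\Z_N$ is a \emph{universal sampling set} if, for every $\JJ$ with $|\JJ|=|\II|$, each $f\in\BB^\JJ$ is determined by its values on $\II$. It is \emph{balanced} if, for every divisor $n$ of $N$, the numbers of elements of $\II$ in any two congruence classes modulo $n$ differ by at most one.
\end{defn}

Osgood, Siripuram and Wu \cite{OSW} proved that the two conditions agree when $N$ is a prime power, and asked what happens for other $N$. Alexeev, Cahill and Mixon \cite{ACM} found the same theorem in the language of full spark frames. They also showed that universal sets are balanced for every $N$, and that $\{0,1,3,4\}\subset\Z_{10}$ is balanced but not universal. Achanta \emph{et al.} \cite{Achanta} studied intervals with one index removed, through vanishing sums of roots of unity. We know of no earlier theorem that gives universality for general balanced sets, of size beyond the elementary range, when $N$ has two or more prime factors.

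Section \ref{sec:general} contains some facts that hold for every $N$. In Section \ref{sec:universal} we prove the main result, Theorem \ref{thm:main}. Let $p$ be the least prime factor of $N$. If $d\le p$, and the other prime factors avoid a finite set of primes that depends only on $d$, then the universal sets of size $d$ are exactly the balanced ones. The number of prime factors and their multiplicities are arbitrary, and the primes need not be far apart.

In Section \ref{sec:limits} we show that the range of $d$ is nearly the right one. If $N$ has a second prime factor that is large, the characterization fails for $d=p+2$, and indeed for each $d>p$ with $d\not\equiv1\pmod p$. We also find all $N$ for which it holds without restriction on the size. They are the prime powers and $6$.

Section \ref{sec:random} shows that these failures are rare. For every $N$, every prime $p$ and every $d\ge2$, the proportion of balanced sets of size $d$ that are not universal is at most $d^{2d^2}\sum 1/q$, summed over the primes $q\ne p$ that divide $N$. For $N=p^M$ the sum is empty and this is the theorem of \cite{OSW}. The dependence on the primes $q$ cannot be improved in general. For $N=p^Mq^b$, with $p^M$ fixed, the constant can be taken polynomial in $d$. In Section \ref{sec:uncertainty} we return to prime powers, extend the characterization to a rank formula for arbitrary index sets, and deduce that the uncertainty principle of \cite{OSW} is sharp for every prescribed set of zeros.

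There has been much recent work on a different extension of Chebotarev's theorem, the conjecture that the principal minors of a Fourier matrix of square-free order are nonzero; see \cite{Loukaki}, \cite{CLMP}, \cite{GZW}. Those papers treat minors whose rows and columns have matching congruence counts, whereas universality allows any columns. They add one prime at a time and reduce modulo a prime ideal, following Frenkel \cite{Frenkel} and Tao \cite{Tao}. We use that reduction in one proof in Section \ref{sec:random}. The main theorem needs another tool, a lemma of plane geometry that singles out one term in the Laplace expansion of a minor. The theorem of \cite{OSW} is an input to our proofs, and we do not reprove it.

We do not characterize the universal sets for all $N$. Nor can we remove the exceptional primes from Theorem \ref{thm:main}, and our bound on their size is very large. Remark \ref{rem:open} says precisely what is left open.

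\section{General Properties, Balanced Index Sets}\label{sec:general}

Let $\zeta_n=\exp(-2\pi\sqrt{-1}/n)$, and let $[a:b]$ be the set of integers from $a$ to $b$. For $\II,\JJ\subseteq\Z_N$ put
\[
\rho_N(\II,\JJ)=\rk\,(\zeta_N^{ij})_{i\in\II,\,j\in\JJ}.
\]
This is also the rank of the map that restricts $f\in\BB^\JJ$ to $\II$. Thus $\II=\{i_1,\dots,i_d\}$ is universal exactly when $\det(z_l^{i_t})_{t,l}\ne0$ for all distinct $N$th roots of unity $z_1,\dots,z_d$. The empty set counts as universal. For $n\mid N$ we write $\chi_n(y\,;\II)$, or just $\chi_n(y)$, for the number of elements of $\II$ congruent to $y$ modulo $n$. The letters $p$ and $q$ always denote primes.

Our starting point is

\begin{theorem}[\cite{OSW}, \cite{ACM}]\label{thm:osw}
If $N$ is a prime power, an index set in $\Z_N$ is universal if and only if it is balanced.
\end{theorem}

The following computation lets us pass from $N$ to a divisor. It refines the rank estimates used in \cite{OSW} to prove necessity.

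\begin{lemma}\label{lem:rank}
Let $N=nn'$, $0\le k<n'$ and $\JJ'\subseteq\Z_n$. Let $\JJ$ consist of the indices $s+n'v$ with $0\le s<k$, $v\in\Z_n$, and the indices $k+n'v$ with $v\in\JJ'$. Then for any $\II\subseteq\Z_N$,
\[
\rho_N(\II,\JJ)=\sum_{y\in\Z_n}\min\{\chi_n(y),k\}+\rho_n(\HH,\JJ'),
\]
where $\HH=\{y\in\Z_n\colon\chi_n(y)>k\}$.
\end{lemma}

\begin{IEEEproof}
The column space consists of the functions
\[
i\longmapsto\sum_{s=0}^{k}g_s(i\bmod n)\,(\zeta_N^i)^s,\qquad i\in\II,
\]
where $g_0,\dots,g_{k-1}$ are arbitrary and $g_k$ is a combination of the functions $y\mapsto\zeta_n^{yv}$, $v\in\JJ'$. On the class of $y$ we are evaluating a polynomial at $\chi_n(y)$ distinct points. So the functions with $g_k=0$ form a subspace of dimension $\sum_y\min\{\chi_n(y),k\}$. A general function belongs to that subspace exactly when $g_k$ vanishes on $\HH$. The quotient therefore has dimension $\rho_n(\HH,\JJ')$.
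\end{IEEEproof}

\begin{defn}\label{def:modn}
Let $d=kn+r$ with $0\le r<n$. A list of $d$ integers is \emph{universal modulo $n$} if each class modulo $n$ contains $k$ or $k+1$ entries, and the $r$ classes containing $k+1$ entries form a universal sampling set in $\Z_n$.
\end{defn}

For $d\le n$ this just says that the entries are distinct modulo $n$ and form a universal set in $\Z_n$.

\begin{proposition}\label{prop:necessary}
A universal set $\II\subseteq\Z_N$ is universal modulo every divisor $n$ of $N$. In particular it is balanced.
\end{proposition}

\begin{IEEEproof}
We may assume $d=|\II|<N$. Write $d=kn+r$ as above and apply Lemma \ref{lem:rank} with any $\JJ'$ of size $r$. The rank is $d$, while the two terms on the right are at most $kn$ and $r$. Hence $\chi_n(y)\ge k$ for all $y$, and $\rho_n(\HH,\JJ')=r$. Counting elements gives $|\HH|=r$ and $\chi_n=k+1$ on $\HH$. Since $\JJ'$ was arbitrary, $\HH$ is universal.
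\end{IEEEproof}

The second assertion is the necessary condition of \cite{ACM}. Its converse is elementary for very small sets.

\begin{proposition}\label{prop:three}
For every $N$, a balanced set with at most three elements is universal.
\end{proposition}

\begin{IEEEproof}
Suppose $\sum_lf_l\zeta_N^{ij_l}=0$ for all $i\in\II$, with at most $|\II|$ terms, distinct $j_l$, and all $f_l\ne0$. One term is impossible. With two terms, $\zeta_N^{i(j_2-j_1)}$ is constant on $\II$. Then $\II$ has at least two elements and lies in one class modulo a divisor $n>1$, so it is not balanced.

With three terms we have $f_1+f_2x+f_3y=0$, where $x=\zeta_N^{i(j_2-j_1)}$ and $y=\zeta_N^{i(j_3-j_1)}$. The point $x$ lies on the unit circle and on the circle $|f_1+f_2x|=|f_3|$, which has a different center. So there are at most two pairs $(x,y)$, and two elements $i\ne i'$ of $\II$ give the same pair. The congruence $(i-i')j\equiv0\pmod N$ then has the three solutions $0$, $j_2-j_1$, $j_3-j_1$, so $n=\gcd(i-i',N)\ge3$. But the elements of a balanced set of size three are distinct modulo such an $n$.
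\end{IEEEproof}

Finally, a vanishing minor breaks into smaller vanishing sums at any large prime. The argument is the one used by Mann \cite{Mann}.

\begin{lemma}\label{lem:split}
Let $N=nq^b$ with $b\ge1$, $q\nmid n$ and $q>d!$. Let $z_l=u_l\xi^{c_l}$ for $l\in[1:d]$, where $u_l^n=1$, $\xi=\zeta_{q^b}$ and $c_l\in\Z$. If $\det(z_l^{i_t})=0$ for some integers $i_1,\dots,i_d$, then for every $w$,
\[
B_w:=\sum_\pi\sgn(\pi)\prod_tu_{\pi(t)}^{i_t}=0,
\]
the sum being over the permutations $\pi$ with $\sum_ti_tc_{\pi(t)}\equiv w\pmod{q^b}$.
\end{lemma}

\begin{IEEEproof}
The polynomial $\sum_{0\le w<q^b}B_wx^w$ has coefficients in $\Q(\zeta_n)$ and vanishes at $\xi$. It is therefore divisible by $\sum_{0\le s<q}x^{sq^{b-1}}$, which is irreducible over $\Q(\zeta_n)$. The quotient has degree less than $q^{b-1}$. If it were nonzero, at least $q$ of the $B_w$ would be nonzero, but at most $d!$ can be.
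\end{IEEEproof}

\section{Universal Sampling Sets}\label{sec:universal}

\subsection{A Characterization for Composite Lengths}

In view of Proposition \ref{prop:three} we take $d\ge4$.

\begin{theorem}\label{thm:main}
For each $d\ge4$ there is a set $\EE_d$ of at most $d^{2d^3}$ primes, none larger than $\exp(d^{7d})$, with the following property. Suppose that no prime factor of $N$ is less than $d$, and that at most one belongs to $\EE_d$. Then for $\II\subseteq\Z_N$ of size $d$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\II$ is balanced.
\item[(ii)] The difference of any two distinct elements of $\II$ is coprime to $N$.
\item[(iii)] Every square submatrix of the Fourier matrix with rows in $\II$ is invertible.
\item[(iv)] $\II$ is a universal sampling set.
\end{enumerate}
\end{theorem}

For example, let $N=5^Mm$, where $m$ is any product of sufficiently large primes. Five sampling locations are then universal exactly when they are distinct modulo $5$ and modulo each prime factor of $m$. In general, condition (ii) and the Chinese remainder theorem show that, under the hypotheses of the theorem, the number of universal sets of size $d$ is
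\[
\frac{N^d}{d!}\prod_{p\mid N}\ \prod_{t=1}^{d-1}\Bigl(1-\frac tp\Bigr).
\]

For the proof we group the columns of a minor by their class modulo a prime $q$, and look for a term of the Laplace expansion that no other term can cancel. This is a combinatorial problem over $\F_q$. We solve it over $\C$ first.

\subsection{Isolated Assignments}

Fix positive integers $d_1,\dots,d_h$ with sum $d$, which we call a \emph{type} of size $d$. An \emph{assignment} of this type is a map $\sigma\colon[1:d]\to[1:h]$ that takes the value $k$ exactly $d_k$ times. Given elements $a_1,\dots,a_d$ and $c_1,\dots,c_h$ of a field, put
\[
w_\sigma(a,c)=\sum_{t=1}^da_tc_{\sigma(t)}.
\]
We say that $\sigma$ is \emph{isolated} if $w_\tau\ne w_\sigma$ for every other assignment $\tau$ of the same type.

Over $\R$, if the $a_t$ are distinct and the $c_k$ are distinct, the rearrangement inequality provides an isolated assignment. The next lemma replaces it over $\C$. The cells in the proof form the power diagram familiar from least-squares assignment \cite{AHA}.

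\begin{lemma}\label{lem:plane}
Let $a_1,\dots,a_d$ be distinct complex numbers, and likewise $c_1,\dots,c_h$. Every vertex of the convex hull of the numbers $w_\sigma(a,c)$ comes from an isolated assignment.
\end{lemma}

\begin{IEEEproof}
Let $v$ be a vertex. After multiplying the $c_k$ by a common factor, we may assume that $v$ is the only point of the hull with largest real part. Consider the linear program of maximizing $\sum_{t,k}x_{tk}\re(a_tc_k)$ subject to
\[
x_{tk}\ge0,\qquad\sum_kx_{tk}=1,\qquad\sum_tx_{tk}=d_k.
\]
The vertices of this transportation polytope are the assignments. Hence
\begin{equation}\label{eq:optimal}
\sum_{t,k}x_{tk}a_tc_k=v\quad\text{for every optimal $x$}.
\end{equation}
By strict complementarity \cite{GT}, there are an optimal $x^*$ and real numbers $\phi_t,\psi_k$ such that
\[
\re(a_tc_k)\le\phi_t+\psi_k,
\]
with equality exactly when $x^*_{tk}>0$. Let $\Gamma$ be the bipartite graph whose edges are these pairs $(t,k)$. A feasible $x$ is optimal if and only if it is supported on $\Gamma$.

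Suppose two assignments have the value $v$. Their difference is supported on $\Gamma$ and has zero row and column sums, so $\Gamma$ contains a cycle. Given any cycle in $\Gamma$, renumber so that its edges are $(t,t)$ and $(t,t+1)$ for $t\in[1:L]$, with indices read modulo $L$. Adding and subtracting a small number alternately along the cycle keeps $x^*$ optimal. By \eqref{eq:optimal},
\begin{equation}\label{eq:cycle}
\sum_{t=1}^Lc_t(a_t-a_{t-1})=0.
\end{equation}
For $L=2$ this reads $(c_1-c_2)(a_1-a_2)=0$. So $\Gamma$ has no cycle of length four, and $L\ge3$.

Define affine functions and disjoint open convex cells by
\begin{align*}
\ell_k(z)&=\re(zc_k)-\psi_k,\\
C_k&=\{z\in\C\colon\ell_k(z)>\ell_l(z)\text{ for all }l\ne k\}.
\end{align*}
The cells cover the plane apart from a subset of finitely many lines. The maximum of $\ell_k(a_t)$ over $k$ is attained exactly at the neighbors $k$ of $t$ in $\Gamma$. Thus for $t\in[1:L]$ and $l\ne t$, the function $\ell_t-\ell_l$ is nonnegative at $a_{t-1}$ and at $a_t$. It does not vanish at both, since that would give a cycle of length four. Hence the open segment from $a_{t-1}$ to $a_t$ lies in $C_t$. The points $a_1,\dots,a_L$ are distinct and lie in no cell. It follows that they are the successive vertices of a simple closed polygon. Let $D$ be its interior.

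Each $D\cap C_k$ is a polygonal region, so
\[
\sum_kc_k\oint_{\partial(D\cap C_k)}dz=0.
\]
The sides of $D$ contribute, up to sign, the sum in \eqref{eq:cycle}, which is zero. All other contributions come from segments inside $D$ that separate two cells $C_k$ and $C_l$. If such a segment has displacement $\delta$ when traversed with $C_k$ on its left, it contributes $(c_k-c_l)\delta$. The function $\ell_k-\ell_l$ increases in the direction $\sqrt{-1}\,\delta$, so this contribution has strictly negative imaginary part.

There is at least one such segment, because $D$ meets both $C_1$ and $C_2$ and stays connected when finitely many points are removed. So the total is not zero, a contradiction.
\end{IEEEproof}

To carry this to $\F_q$ we use the Nullstellensatz, a standard way of moving finite configurations between characteristics; compare \cite{Grosu}. We need the effective form of Krick, Pardo and Sombra \cite[Theorem 1]{KPS}. If $s$ polynomials in $\Z[x_1,\dots,x_\nu]$, of degree at most $\delta$ and with coefficients in $\{0,\pm1\}$, have no common complex zero, then the ideal they generate contains a nonzero integer $A$ with
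\begin{equation}\label{eq:kps}
\log|A|\le4\nu(\nu+1)\delta^\nu\bigl(\log s+(\nu+7)\delta\log(\nu+1)\bigr).
\end{equation}

\begin{lemma}\label{lem:modq}
Let $d\ge4$. Let $\EE_d$ consist of the primes $q\le d!$, together with the primes $q$ for which, for some type of size at most $d$, there are distinct $a_t\in\F_q$ and distinct $c_k\in\F_q$ with no isolated assignment. Then $|\EE_d|\le d^{2d^3}$, and no element of $\EE_d$ exceeds $\exp(d^{7d})$.
\end{lemma}

\begin{IEEEproof}
Suppose $(a,c)$ over $\F_q$ has no isolated assignment. Consider the integer polynomials $w_\sigma(X,Y)-w_\tau(X,Y)$ that vanish at $(a,c)$. They are bilinear, so at most $d^2$ of them span the rest over $\Q$. Choose such a spanning family and add to it
\[
1-Z\prod_{t<t'}(X_t-X_{t'})\prod_{k<k'}(Y_k-Y_{k'}).
\]
A common complex zero would contradict Lemma \ref{lem:plane}. So there is an integer $A$ as in \eqref{eq:kps}, with $\nu\le2d+1$, $\delta\le d^2$ and $s\le d^2+1$. For $d\ge4$ this gives
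\[
\log|A|\le23d^2\cdot d^{4d+2}\cdot5d^4\le d^{7d}.
\]
The polynomials do have a common zero over $\F_q$, so $q\mid A$. This proves the bound on $q$.

We may choose $A$ to depend only on the type and the spanning family. There are fewer than $2^d$ types, and at most $(d!)^{2d^2}$ families for each. Every $A$ has at most $2d^{7d}$ prime factors. Since $d!\le d^{d-1}$,
\[
|\EE_d|\le d!+2^{d+1}d^{7d}(d!)^{2d^2}\le d^{2d^3}.
\]
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}]
Clearly (iii) implies (iv), and (iv) implies (i) by Proposition \ref{prop:necessary}. A balanced set of size $d$ has distinct residues modulo any prime factor $p\ge d$ of $N$, so (i) implies (ii).

For (ii) $\Rightarrow$ (iii), write $N=p^Mm$, where $M\ge0$, $p\nmid m$, and no prime factor of $m$ is in $\EE_d$. We prove the following by induction on $m$. If $d'\le d$, the integers $i_1,\dots,i_{d'}$ have differences coprime to $N$, and $z_1,\dots,z_{d'}$ are distinct $N$th roots of unity, then $\det(z_l^{i_t})\ne0$. For $m=1$ this is trivial if $M=0$. Otherwise the $i_t$ are distinct modulo $p$, hence balanced, and Theorem \ref{thm:osw} applies.

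Let $m>1$, take a prime $q\mid m$, and write $z_l=u_l\xi^{c_l}$ as in Lemma \ref{lem:split}. Let $\gamma_1,\dots,\gamma_h$ be the distinct residues of the $c_l$ modulo $q$, and let $L_k=\{l\colon c_l\equiv\gamma_k\pmod q\}$. A permutation $\pi$ induces an assignment $\tau$ of type $|L_1|,\dots,|L_h|$ by the rule $\pi(t)\in L_{\tau(t)}$, and
\[
\sum_ti_tc_{\pi(t)}\equiv w_\tau(i,\gamma)\pmod q.
\]
The $i_t$ are distinct modulo $q$ and $q\notin\EE_d$, so some assignment $\sigma$ is isolated over $\F_q$.

Suppose the determinant vanishes. By Lemma \ref{lem:split}, so does the sum of $B_w\xi^w$ over the $w\in[0:q^b-1]$ that are congruent to $w_\sigma(i,\gamma)$ modulo $q$. This sum consists of exactly those terms of the determinant whose permutation induces $\sigma$. Hence
\[
\prod_{k=1}^h\det\bigl(z_l^{i_t}\bigr)_{t\in\sigma^{-1}(k),\;l\in L_k}=0.
\]
But for a fixed $l_0\in L_k$, the ratios $z_l/z_{l_0}$ with $l\in L_k$ are distinct $(N/q)$th roots of unity. After scaling its rows, each factor is nonzero by the induction hypothesis for $N/q$. This is a contradiction.
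\end{IEEEproof}

\section{Limits of the Characterization}\label{sec:limits}

Theorem \ref{thm:main} requires $d$ to be at most the least prime factor of $N$. Some such requirement is unavoidable.

\begin{theorem}\label{thm:limits}
Let $p\ne q$ be primes dividing $N$. There is a balanced set of size $d$ in $\Z_N$ that is not universal in each of the following cases:
\begin{enumerate}
\item[(i)] $d=p+2$ and $q\ge p+2$.
\item[(ii)] $d>p$, $d\not\equiv1\pmod p$ and $q>d^2$.
\item[(iii)] $d=5$ and $N=2^a3^b>6$ with $a,b\ge1$.
\end{enumerate}
Every balanced set in $\Z_N$ is universal if and only if $N$ is a prime power or $N=6$.
\end{theorem}

For instance, if $N$ is even and has a prime factor $q\ge5$, the smallest failure has size exactly four. If $N$ has least prime factor $p$, and has other prime factors that are all large enough in terms of $p$, the smallest failure has size $p+1$ or $p+2$.

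Cases (i) and (ii) come from one obstruction, of which the example in $\Z_{10}$ from \cite{ACM} is the first instance.

\begin{lemma}\label{lem:sums}
Let $p\ne q$ be primes dividing $N$, and let $1\le k<q-1$. Suppose that $|\II|\ge kp+2$ and that each class modulo $p$ contains at most $k+1$ elements of $\II$. Suppose also that, in the classes containing $k+1$ elements, these elements have the same sum $s$ modulo $q$. Then $\II$ is not universal.
\end{lemma}

\begin{IEEEproof}
For each $y\in\Z_p$ choose integers $a_{y0},\dots,a_{yk}$, with sum congruent to $s$ modulo $q$, that include the elements of $\II$ in the class of $y$. Define
\[
f(i)=\prod_{v=0}^k\bigl(\zeta_q^i-\zeta_q^{a_{yv}}\bigr),\qquad y=i\bmod p.
\]
Then $f$ vanishes on $\II$. Expanding,
\[
f(i)=\zeta_q^{(k+1)i}+\sum_{v=1}^kg_v(i\bmod p)\,\zeta_q^{vi}+(-1)^{k+1}\zeta_q^s
\]
for some functions $g_v$ on $\Z_p$. So $f$ has at most $kp+2$ frequencies. Since $k+1<q$, the frequency of the first term occurs nowhere else, and $f\ne0$.
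\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:limits}]
Let $q^b$ be the exact power of $q$ in $N$. Given integers $a_0,\dots,a_{d-1}$ that are distinct modulo $q$, define $i_t\in\Z_N$ by
\[
i_t\equiv t\pmod{N/q^b},\qquad i_t\equiv a_t\pmod{q^b}.
\]
The $i_t$ form a balanced set. Indeed, modulo a divisor prime to $q$ they are consecutive, and modulo any other divisor they are distinct.

In case (i) we have $q\ge5$. Take $a_0,a_p,a_1,a_{p+1}$ to be $1,-1,2,-2$, and give the other $a_t$ distinct unused residues. Lemma \ref{lem:sums} applies with $k=1$ and $s=0$.

In case (ii) write $d=kp+r$ with $k\ge1$ and $2\le r\le p$. Put $a_t=t+1$ for $t<kp$, and
\[
a_{kp+y}=-\sum_{v=0}^{k-1}a_{vp+y},\qquad 0\le y<r.
\]
These integers are distinct and lie between $-d^2/2$ and $d$, so they are distinct modulo $q$. Lemma \ref{lem:sums} again applies with $s=0$.

In case (iii) we use an interval with one index removed, as in \cite{Achanta}. The set $\{0,1,2,3,5\}$ is balanced modulo $2$, $3$ and $4$, and its elements are distinct modulo any $n\ge6$. It contains the exponents of
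\[
(z^3-1)(z^2-\zeta_N^2)=z^5-\zeta_N^2z^3-z^2+\zeta_N^2,
\]
which vanishes at five distinct $N$th roots of unity. So it is not universal.

If $N$ is neither a prime power nor $6$, then (iii) applies, or (i) applies to its least and greatest prime factors. Prime powers are covered by Theorem \ref{thm:osw}. For $N=6$, Proposition \ref{prop:three} covers sizes up to three. A larger balanced set has a balanced complement with at most two elements, and two such elements differ by $\pm1$. The set is therefore a run of consecutive residues, and its maximal minors are Vandermonde determinants, up to nonzero factors.
\end{IEEEproof}

\begin{remark}\label{rem:open}
The statement one would like is that, for every $N$ with least prime factor $p$, all balanced sets of size $d\le p+1$ are universal. By Theorem \ref{thm:limits} no larger range is possible in general. We have neither proved nor disproved it. Proposition \ref{prop:three} gives it for even $N$. Theorem \ref{thm:main} gives it for $d\le p$ when at most one prime factor is in $\EE_d$. The case $d=p+1$ with $p$ odd is not settled here even when the other primes are large, although the next section proves it for almost all sets.
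\end{remark}

\section{Random Index Sets}\label{sec:random}

We now drop the restriction on $d$. Split $N$ into coprime factors $n$ and $m$, and think of $m$ as containing the large primes. Proposition \ref{prop:necessary} imposes a condition modulo $n$. For most index sets it is the only one.

\begin{theorem}\label{thm:random}
Let $N=nm$ with $\gcd(n,m)=1$, let $2\le d\le N$, and fix integers $\beta_1,\dots,\beta_d$. Choose $i_1,\dots,i_d\in\Z_N$ independently and uniformly, subject to $i_t\equiv\beta_t\pmod n$. Let $\varepsilon$ be the probability that they fail to form a universal set of size $d$.
\begin{enumerate}
\item[(i)] If the list $\beta$ is not universal modulo $n$, then $\varepsilon=1$.
\item[(ii)] If it is universal modulo $n$, then
\[
\varepsilon\le d^{2d^2}\sum_{q\mid m}\frac1q.
\]
\item[(iii)] If, in addition, $m=q^b$ with $q>n^{n^2/2}$, then
\[
\varepsilon\le\frac{(d+1)^{n+1}}{2q}.
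\]
\end{enumerate}
\end{theorem}

Part (i) is Proposition \ref{prop:necessary}. Before proving the rest, we state the consequence for balanced sets.

\begin{corollary}\label{cor:random}
Let $N=nm$ with $n=p^M$, $M\ge1$ and $p\nmid m$. Among the balanced sets of size $d$, the proportion that are not universal satisfies the bound in (ii), and also the bound in (iii) when $m=q^b$ with $q>n^{n^2/2}$. If $d=p+2$ and all prime factors of $m$ are at least $d$, this proportion is at least
\[
1-\prod_{q\mid m}\Bigl(1-\frac1{q-2}\Bigr).
\]
\end{corollary}

Thus $\sum1/q$ is the correct order of the error. As an example of (iii), when $N=2q$ almost every balanced set of size $o(q^{1/3})$ is universal.

\begin{IEEEproof}
Let $\II$ be balanced, write $d=kn+r$ with $0\le r<n$, and let $\HH$ be the set of classes modulo $n$ with $k+1$ elements. For $e\mid n$ we have $\chi_e(y\,;\II)=kn/e+\chi_e(y\,;\HH)$. So $\HH$ is balanced, and by Theorem \ref{thm:osw} the set $\II$ is universal modulo $n$.

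Now group the orderings of the balanced sets by their list $\beta$ of residues modulo $n$. Of all lists in $\Z_N$ with these residues a proportion $1-\varepsilon$ are universal, and those are balanced. The upper bounds follow.

For the lower bound, $\II$ is balanced exactly when it is balanced modulo the divisors of $n$ and has distinct residues modulo each $q\mid m$. In a random ordered balanced set, the residues modulo the various $q$ are therefore independent, uniformly chosen lists with distinct entries, and they are independent of the residues modulo $n$. Exactly two classes modulo $p$ contain two elements. Given the residues of the first pair modulo $q$, there are $(q-2)(q-3)$ choices for the second, and $q-3$ of them have the same sum. If this happens for some $q$, then $\II$ is not universal by Lemma \ref{lem:sums}.
\end{IEEEproof}

\subsection{A Family of Nonzero Determinants}

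Let $\mu$ assign a nonnegative integer to each $n$th root of unity $u$, with $\sum_u\mu(u)=d$. Define
\[
P_\mu(X_1,\dots,X_d)=\det\bigl(u^{\beta_t}X_t^k\bigr),
\]
with rows indexed by $t$ and columns by the pairs $(u,k)$, $0\le k<\mu(u)$. This polynomial is homogeneous of degree $\sum_u\binom{\mu(u)}2\le\binom d2$.

\begin{lemma}\label{lem:P}
If $\beta$ is universal modulo $n$, then $P_\mu\ne0$. Each nonzero coefficient of $P_\mu$ is, up to sign, a product of minors of the Fourier matrix of order $n$.
\end{lemma}

\begin{IEEEproof}
Let $E_k=\{u\colon\mu(u)>k\}$. Laplace expansion gives
\[
P_\mu=\sum\pm\prod_k\Bigl(\det(u^{\beta_t})_{t\in T_k,\,u\in E_k}\prod_{t\in T_k}X_t^k\Bigr),
\]
summed over the partitions of $[1:d]$ into sets $T_k$ with $|T_k|=|E_k|$. Different partitions give different monomials. So we need only one partition for which all the determinants are nonzero.

Let $\rho(S,E)$ be the rank of $(u^{\beta_t})_{t\in S,\,u\in E}$. The matroid partition theorem \cite{EF} says that $[1:d]$ splits into sets $T_k$ with $\rho(T_k,E_k)=|T_k|$ if and only if
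\begin{equation}\label{eq:edmonds}
\sum_k\rho(S,E_k)\ge|S|\quad\text{for all }S\subseteq[1:d].
\end{equation}
Such a splitting has $|T_k|=|E_k|$, because $\sum_k|E_k|=d$.

To prove \eqref{eq:edmonds} we use the Dyson transform from additive number theory \cite[Ch.~5]{TV}. For fixed $S$, the rank $\rho(S,E)$ is submodular in $E$, and it is unchanged when $E$ is multiplied by an $n$th root of unity. Suppose two of our sets, $E$ and $E'$, are neither empty nor the whole group, with $|E|\ge|E'|$. Rotate $E'$ so that it is not contained in $E$, and replace the pair by $E\cup E'$ and $E\cap E'$. The sum of the ranks does not increase. The sum of the sizes stays the same, and the sum of their squares goes up, so the process ends.

Write $d=k_0n+r$ with $0\le r<n$. At the end we have $k_0$ copies of the whole group and one set $E$ of size $r$, the other sets being empty. Let $\bar S$ be the set of residues $\beta_t\bmod n$ for $t\in S$, and let $\HH$ be the universal set of $r$ classes in Definition \ref{def:modn}. The final sum of ranks is
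\[
k_0|\bar S|+\rho(S,E)\ge k_0|\bar S|+|\bar S\cap\HH|\ge|S|.
\]
\end{IEEEproof}

\subsection{Generic Index Sets}

Consider the following linear forms in $Y_1,\dots,Y_d$, one for each pair $l<l'$ and one for each unordered pair of distinct permutations $\pi,\pi'$:
\[
Y_l-Y_{l'},\qquad\sum_tX_t\bigl(Y_{\pi(t)}-Y_{\pi'(t)}\bigr).
\]
Let $R(X)$ be the matrix whose rows are their coefficient vectors. Call a list of integers $i=(i_1,\dots,i_d)$ \emph{$q$-generic} if every minor of $R(X)$ that is a nonzero polynomial takes a value prime to $q$ at $i$. Each $X_t-X_{t'}$ is an entry of $R(X)$ up to sign, so the $i_t$ are then distinct modulo $q$.

\begin{lemma}\label{lem:generic}
Let $q>d!$, $q\nmid n$ and $b\ge1$. A $q$-generic list that is universal modulo $n$ is a universal set of size $d$ in $\Z_{nq^b}$.
\end{lemma}

\begin{IEEEproof}
Suppose $\det(z_l^{i_t})=0$ for distinct $z_l=u_l\xi^{c_l}$, written as in Lemma \ref{lem:split}. Let $V$ index the rows of $R(i)$ whose scalar product with $c$ is divisible by $q^b$. If a row lies in the rational span of the rows in $V$, then by Cramer's rule and genericity some multiple of it, by an integer prime to $q$, is an integer combination of those rows. So it is itself in $V$.

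Choose algebraically independent real numbers $a_1,\dots,a_d$. The same minors vanish in $R(a)$ as in $R(i)$. Hence no row of $R(a)$ outside $V$ lies in the span of the rows in $V$. A real vector space is not a finite union of proper subspaces, so some $y\in\R^d$ is annihilated by the rows of $R(a)$ in $V$ and by no others. In other words, $y_l=y_{l'}$ exactly when $c_l\equiv c_{l'}\pmod{q^b}$. Likewise, two permutations give the same value of $\sum_ta_ty_{\pi(t)}$ exactly when they give the same value of $\sum_ti_tc_{\pi(t)}$ modulo $q^b$. Lemma \ref{lem:split} now shows that
\[
\Delta(s)=\det\bigl(u_l^{i_t}e^{sa_ty_l}\bigr)
\]
vanishes identically in $s$.

Let $\mu(u)$ be the number of $l$ with $u_l=u$. Columns with the same $u_l$ have distinct $y_l$, because the $z_l$ are distinct. Within each such group, replace the columns by their successive divided differences in $y$. The divided difference of order $k$ of $e^{sa_ty}$ is $s^ka_t^k/k!+O(s^{k+1})$. Therefore, with $e=\sum_u\binom{\mu(u)}2$ and a constant $\kappa\ne0$,
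\[
\Delta(s)=\kappa P_\mu(a)\,s^e+O(s^{e+1}).
\]
By Lemma \ref{lem:P}, $P_\mu$ is a nonzero polynomial with algebraic coefficients. So $P_\mu(a)\ne0$, a contradiction.
\end{IEEEproof}

Both remaining proofs use the Schwartz--Zippel bound \cite{Schwartz}. A nonzero polynomial of degree $e$ over an extension of $\F_q$ vanishes on at most a proportion $e/q$ of $\F_q^d$.

\begin{IEEEproof}[Proof of Theorem \ref{thm:random} (ii)]
We may assume that every prime $q\mid m$ exceeds $d^{2d^2}$, since otherwise the bound is trivial. If the list $i$ is $q$-generic for all these $q$, we apply Lemma \ref{lem:generic} to one prime after another and conclude that $i$ is universal in $\Z_N$.

The matrix $R(X)$ has $T<(d!)^2$ rows, and so at most $\binom{T+d}{d}\le(d!)^{2d}$ minors. Each has degree at most $d$ and coefficients of absolute value at most $2^dd!<q$. A nonzero minor therefore stays nonzero modulo $q$. Since $i$ is uniformly distributed modulo $q$, it fails to be $q$-generic with probability at most $d\,(d!)^{2d}/q\le d^{2d^2}/q$. Summing over $q$ gives the result.
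\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:random} (iii)]
Here we follow Frenkel \cite{Frenkel}. Fix a prime ideal $\qq$ of $\Z[\zeta_N]$ above $q$, and take $i_t\in[0:N-1]$. Suppose $\det(z_l^{i_t})=0$ for distinct $z_l=u_l\xi^{c_l}$, and let $\mu(u)$ be the number of $l$ with $u_l=u$.

There are $g_t\in\Q(\zeta_N)$, not all zero, such that $G(z)=\sum_tg_tz^{i_t}$ vanishes at every $z_l$. Scale them so that all are integral at $\qq$ and one is a unit there. The polynomial $G$ is divisible by $\prod_l(z-z_l)$, and $\xi\equiv1\pmod\qq$. So modulo $\qq$ it is divisible by $(z-u)^{\mu(u)}$ for each $u$. Applying $(z\,d/dz)^k$ at $z=u$ gives
\[
\sum_tg_t\,i_t^k\,u^{\beta_t}\equiv0\pmod\qq,\qquad0\le k<\mu(u).
\]
Hence $P_\mu(i)\in\qq$.

By Hadamard's inequality, a nonzero minor of the Fourier matrix of order $n$ has norm from $\Q(\zeta_n)$ of absolute value at most $n^{n^2/2}<q$. So it is not in $\qq$, and by Lemma \ref{lem:P} every $P_\mu$ is nonzero modulo $\qq$. There are at most $(d+1)^{n-1}$ functions $\mu$, and for each the probability that $P_\mu(i)\in\qq$ is at most $\binom d2/q$.
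\end{IEEEproof}

\section{Least Rank and an Uncertainty Principle}\label{sec:uncertainty}

When $N=p^M$, Theorem \ref{thm:osw} tells us whether an index set can lose rank. We can also say how much it can lose, and on which frequencies. Let $\pi_M$ be the permutation of $[0:p^M-1]$ that reverses the $M$ digits in base $p$, and put
\[
\JJ_{M,h}=\pi_M([0:h-1]).
\]
Digit reversal was used to find submatrices of low rank in \cite{DVB}, and to describe universal sets in \cite{OSW}.

\begin{theorem}\label{thm:minrank}
Let $N=p^M$ and $0\le h\le N$. For every $\II\subseteq\Z_N$,
\[
\min_{|\JJ|=h}\rho_N(\II,\JJ)=\rho_N(\II,\JJ_{M,h})=\max_\UU|\II\cap\UU|,
\]
where $\UU$ runs over the balanced sets of size $h$.
\end{theorem}

Thus one set of $h$ frequencies is the worst for all index sets at once. Taking $h=|\II|$ gives back Theorem \ref{thm:osw}, and shows that universality is decided by a single determinant.

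\begin{IEEEproof}
If $\UU$ is balanced and $|\JJ|=|\UU|$, the rows indexed by $\II\cap\UU$ are independent by Theorem \ref{thm:osw}. So the maximum is at most the minimum. It remains to find a balanced $\UU$ of size $h$ with $|\II\cap\UU|=\rho_N(\II,\JJ_{M,h})$. We use induction on $M$. The cases $M=0$ and $h=N$ are trivial.

Put $n=p^{M-1}$ and $h=kn+r$, with $0\le k<p$ and $0\le r<n$. For $0\le s<p$ and $0\le x<n$ we have $\pi_M(sn+x)=s+p\,\pi_{M-1}(x)$. So $\JJ_{M,h}$ is the set $\JJ$ of Lemma \ref{lem:rank} for $\JJ'=\JJ_{M-1,r}$. Let $\HH$ be as in that lemma. By induction there is a balanced $\UU'\subseteq\Z_n$ of size $r$ with $|\HH\cap\UU'|=\rho_n(\HH,\JJ')$.

Form $\UU$ by taking $k+1$ elements from each class modulo $n$ that lies in $\UU'$, and $k$ from every other class, using elements of $\II$ whenever possible. Then $\UU$ is balanced and has size $h$. By Lemma \ref{lem:rank},
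\begin{align*}
|\II\cap\UU|&=\sum_y\min\{\chi_n(y\,;\II),k\}+|\HH\cap\UU'|\\
&=\rho_N(\II,\JJ_{M,h}).
\end{align*}
\end{IEEEproof}

Following \cite{OSW}, let $\Omega(\II)$ be a universal subset of $\II$ of largest size. That paper gives an algorithm to find it, and proves that a nonzero signal vanishing on $\II$ has more than $|\Omega(\II)|$ frequencies. This bound is always attained.

\begin{corollary}
Let $N=p^M$ and $\II\ne\Z_N$. The least value of $|\supp(\Fou f)|$, over the nonzero signals $f$ that vanish on $\II$, is exactly $|\Omega(\II)|+1$.
\end{corollary}

\begin{IEEEproof}
Take $h=|\Omega(\II)|+1$. No balanced set of size $h$ is contained in $\II$, so $\rho_N(\II,\JJ_{M,h})<h$ by Theorem \ref{thm:minrank}. Hence some nonzero $f\in\BB^{\JJ_{M,h}}$ vanishes on $\II$. A signal with fewer than $h$ frequencies that vanishes on the universal set $\Omega(\II)$ is zero.
\end{IEEEproof}

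\end{document}
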